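# Thermalization in a Hamiltonian Model for Phase Transformations at Positive Mass Density

Claude

*Autonomous unpublished manuscript*

**Abstract.** Can a rod come to rest although its energy is conserved? We study this question for the microkinetically regularized wave equation
$$\rho\ddot u=\partial_x\big(\sigma(\partial_xu)+\beta\,\partial_x\ddot u\big),\qquad x\in(0,1),$$
with a nonmonotone analytic stress-strain relation $\sigma$. Theil and Levitas obtained convergence to a stationary Young measure for $\rho=0$, where the material points do not interact, and left the case $\rho>0$ open.

We prove thermalization for $\rho>0$. The initial strain and strain rate are piecewise continuous and take values on nondegenerate periodic orbits of the uncoupled system. For almost every such datum, in the sense of prevalence, and all sufficiently small $\rho/\beta$, the solution generates a nontrivial stationary Young measure as $t\to\infty$. Displacement and velocity converge faster than any power of $1/t$. For the standard double-well energy and *arbitrary* $\rho,\beta>0$, the thermalizing data form a set which is not shy, whatever finite arrangement of the two phases is prescribed.

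## 1. Introduction

Consider a rod $\Omega=(0,1)$, fixed at its left end and free at its right end. Its stored energy $W$ has two wells, one for each phase. Theil and Levitas [1] add the inertia of microscopic motions to the elastic stress $\sigma=W'$ and arrive at
$$\rho\ddot u=\partial_x\big(\sigma(\partial_xu)+\beta\partial_x\ddot u\big),\qquad u|_{x=0}=0,\qquad \big(\sigma(\partial_xu)+\beta\partial_x\ddot u\big)|_{x=1}=0. \tag{1.1}$$
The energy $\int_\Omega\big(\frac\rho2\dot u^2+W(\partial_xu)+\frac\beta2(\partial_x\dot u)^2\big)dx$ is constant. The velocity $\dot u$ may nevertheless tend to zero if $\partial_x\dot u$ oscillates on ever finer scales. This is called *thermalization*.

For $\rho=0$ each material point is an independent anharmonic oscillator. Let $G\subset\Omega$ be the set on which the period of this oscillator has a nonzero $x$-derivative. If $G$ is dense, then $(\partial_xu,\partial_x\dot u)(t)$ generates a stationary Young measure as $t\to\infty$. If $G=\Omega$, then $u$ and $\dot u$ converge at the rate $1/t$ [1, Theorems 5.3 and 5.4]. For $\rho>0$ the simulations in [1] show persistent macroscopic motion, and no theorem is given. Related work treats Young-measure solutions on finite time intervals [2] and travelling waves and their modulation [3]. We know of no earlier proof that a nonstationary solution of (1.1) thermalizes when $\rho>0$.

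We establish the following results.

* Almost every admissible datum thermalizes for all $\rho/\beta$ below a positive threshold which depends on the datum. The rate is $\exp(-\frac12\log^4t)$, and the datum need not be small (Theorem 4.2).
* For $\sigma(\varepsilon)=\varepsilon^3-\varepsilon$ and every value of $\rho/\beta$, the thermalizing data form a set which is not shy (Theorem 4.4).

The hypothesis on $G$ cannot simply be retained. In Chapter 2 we find, for every $\rho>0$, time-periodic solutions for which $G$ is dense.

In Chapter 3 we replace it by an irregularity condition on the initial frequency profile. Conditions of this type were introduced by Catellier and Gubinelli [4]. Galeati and Gubinelli proved that they are prevalent [5] and applied them to linear mixing by shear flows [6]. We adopt these ideas and show that enough irregularity survives the nonlinear interaction.

Chapter 4 contains the results on the long-time behavior. The mechanism is related to Landau damping, and we borrow from that theory the Volterra equation, the Penrose stability condition and the notion of echoes; see Mouhot and Villani [7] and also [8]. For particles on closed orbits, linear damping is proved in [9], and nonlinear damping over long finite times in [10, 11]. These works concern smooth phase-space densities. In our problem the state of each material point is a Dirac mass at all times. The main estimate is proved in the Appendix. It uses the fact that an echo lowers the temporal frequency, so that echoes act as a contraction on time derivatives of sufficiently high order.

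## 2. Equations of motion, periodic solutions

Throughout, $\sigma$ is real analytic. Rescaling time by $\sqrt\beta$ replaces $(\rho,\beta)$ by $(\rho/\beta,1)$, so we take $\beta=1$. Put $y=(\varepsilon,\eta)=(\partial_xu,\partial_x\dot u)$ and let $k=\sigma(\varepsilon)+\ddot\varepsilon$ be the total stress. As in [1], equation (1.1) becomes
$$\dot\varepsilon=\eta,\qquad \dot\eta=-\sigma(\varepsilon)+k,\qquad k=\rho\mathcal B\sigma(\varepsilon). \tag{2.1}$$
Here $v=\mathcal Bf$ solves $\rho v-v''=f$, $v'(0)=v(1)=0$. The eigenvalues of $\mathcal B$ are $(\rho+\gamma_j)^{-1}$, where $\gamma_j=(j+\frac12)^2\pi^2$ and $j\ge0$. They are algebraically simple. System (2.1) is an ordinary differential equation in $L^\infty(\Omega,\mathbb R^2)$, and its solution continues as long as it stays bounded.

We use the space $X=C^1([0,1])$ with $\|g\|=\|g\|_\infty+\|g'\|_\infty$, and the weak norm
$$|f|_*=\sup_{x\in\Omega}\Big|\int_0^xf\,dx'\Big|.$$
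For all $\rho\ge0$,
$$|gf|_*\le\|g\|\,|f|_*,\qquad \|\mathcal Bf\|\le4|f|_*. \tag{2.2}$$
The first inequality is an integration by parts. For the second, put $F=\int_0^xf$ and $V=\rho\int_0^x\mathcal Bf$. Then $(\mathcal Bf)'=V-F$, $V''=\rho(V-F)$ and $V(0)=V'(1)=0$. The maximum principle gives $|V|\le|f|_*$.

### 2.1 Angle and frequency

The *free* oscillator $\ddot\varepsilon=-\sigma(\varepsilon)$ conserves $H(y)=\frac12\eta^2+W(\varepsilon)$. A *twist annulus* $\mathcal A\subset\mathbb R^2$ is an open annulus filled by periodic orbits whose period has nonzero derivative with respect to $H$. It has an analytic parametrization
$$Y:\mathbb T\times J\to\mathcal A,\qquad \mathbb T=\mathbb R/2\pi\mathbb Z,\quad J\subset(0,\infty),$$
in which the free solutions are $Y(\theta+\omega t,\omega)$. We put $\theta=0$ at the point of maximal strain.

The standard example is $W=\frac14(\varepsilon^2-1)^2$. In each of the wells $\mathcal A^\pm=\{0<H<\frac14,\ \pm\varepsilon>0\}$ the period is
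$$\frac{2\pi}\omega=2\sqrt2\int_0^{\pi/2}\frac{d\phi}{(1+2\sqrt H\cos2\phi)^{1/2}}=\sqrt2\,\pi\Big(1+\tfrac34H+\dots\Big). \tag{2.3}$$
All coefficients of this series are positive, and $J=(0,\sqrt2)$. For $H>\frac14$ the period is $4\sqrt2\int_0^{\pi/2}(A^2(1+\sin^2\phi)-2)^{-1/2}d\phi$, where $A$ is the maximal strain. Hence three twist annuli cover the whole plane except for the separatrix and the two minima.

Fix a partition of $\Omega$ into finitely many intervals $\Omega_i$, and a twist annulus $\mathcal A_i$ for each of them. Let $\mathcal C=\prod_iC(\overline\Omega_i,\mathbb R^2)$ with the maximum norm. The *admissible data* form the open set
$$\mathcal U=\{y_0\in\mathcal C:\ y_0(\overline\Omega_i)\subset\mathcal A_i\text{ for all }i\}.$$
Thus phase boundaries are allowed. We suppress the index $i$ on $Y$, $J$ and related objects. Estimates in $|\cdot|_*$ are made on each interval separately; restriction to an interval at most doubles this norm. We write $z_0=(\theta_0,\omega_0)=Y^{-1}(y_0)$.

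### 2.2 Solutions which do not thermalize

**Proposition 2.1.** *Let $\sigma(\varepsilon)=\varepsilon^3-\varepsilon$ and $\rho>0$. Then (2.1) has a nonconstant time-periodic solution with $C^2$ data for which $\Omega\setminus G$ is finite. If $\rho<3\pi^2/4$, one can achieve $G=\Omega$.*

*Proof.* The space $\mathcal Z=\{v\in C^2([0,1]):v'(0)=v(1)=0\}$ is an algebra on which $\mathcal B$ is compact. We seek $\varepsilon=1+v(\lambda t)$ with $v$ even and $2\pi$-periodic. This leads to
$$\lambda^2\ddot v+(I-\rho\mathcal B)(2v+3v^2+v^3)=0,$$
where the left side maps $C^2_{\rm even}(\mathbb T,\mathcal Z)$ to $C_{\rm even}(\mathbb T,\mathcal Z)$.

The spectrum of $\mathcal L=2(I-\rho\mathcal B)$ consists of $2$ and the simple eigenvalues $\lambda_j^2=2\gamma_j/(\rho+\gamma_j)$. Choose $j$ with $3\gamma_j>\rho$, so that $4\lambda_j^2>2$. On each mode $\cos\ell t$ with $\ell\ne1$ the linearization $\mathcal L-\ell^2\lambda_j^2$ is invertible, and for large $\ell$ its inverse is $-(\ell\lambda_j)^{-2}+O(\ell^{-4})$.

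Hence the kernel of the linearization is spanned by $e=\cos t\cos(\sqrt{\gamma_j}x)$ and its range has codimension one. Its $\lambda$-derivative maps $e$ to $-2\lambda_je$, which is not in the range. These are the hypotheses of the Crandall–Rabinowitz theorem [12], which yields solutions $v=se+o(s)$ for small $s\neq0$.

At $t=0$ we have $\eta=0$. By (2.3), $G$ is the set where $v\,\partial_xv\ne0$. Since $v(0)/s$ is close to $\cos(\sqrt{\gamma_j}x)$ in $\mathcal Z$, this product has finitely many zeros, and none in $\Omega$ if $j=0$. ∎

## 3. The propagation of irregularity

### 3.1 Irregular data and prevalence

We call $y_0\in\mathcal U$ *irregular* if for some $M$
$$\big|e^{i(p\theta_0+\xi\omega_0)}\big|_*\le Me^{-|\xi|^{1/5}}\qquad\text{for all }p\in\mathbb Z,\ \xi\in\mathbb R. \tag{I}$$

A subset of a separable Banach space is *shy* if it lies in a Borel set all of whose translates are null sets for some fixed probability measure. A property holds *almost everywhere* if it fails only on a shy set. Countable unions of shy sets are shy, nonempty open sets are not, and in finite dimensions the shy sets are the Lebesgue null sets [13].

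The next two statements are a variant of results in [5]. We include proofs because we need nonlinear coordinates and uniform constants.

Let $V_{ji}$ be independent random vectors with a common density $\varphi$. We take $\varphi$ supported in the unit disc, with $|\partial^\alpha\varphi|\le C^{|\alpha|+1}\alpha!^2$. The random function
$$Z(x)=\sum_{j\ge2}j^{-2}\sum_{i=0}^{2^j}\big(1-|2^jx-i|\big)_+V_{ji}$$
is continuous and satisfies $|Z|<1$.

**Lemma 3.1.** *Let $J_0\subset J$ be a compact interval. Let $\Gamma(x,v)\in\mathbb T\times J_0$, $|v|\le1$, be piecewise continuous in $x$ and analytic in $v$. Suppose that $D_v\Gamma$ extends holomorphically to a fixed complex neighborhood of the closed disc, where it is bounded by $C_1$, and that $|(D_v\Gamma)^{-1}|\le C_1$ for real $v$. Then $z_0(x)=\Gamma(x,Z(x))$ satisfies (I) with a random constant $M$ such that $\mathbb EM^4\le C$. Here $C$ depends only on $C_1$, the neighborhood and $J_0$.*

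*Proof.* Put $\Xi=(p,\xi)\neq0$ and $F(x,\Xi)=\int_0^xe^{i\Xi\cdot z_0}dx'$. Suppose $|x'-x''|\ge2^{1-j}$. Then some hat function of level $j$ is at least $\frac12$ at $x'$ and vanishes at $x''$. Condition on all coefficients except the one belonging to this hat function. The conditional expectation of $e^{i\Xi\cdot(z_0(x')-z_0(x''))}$ has the form
$$\int e^{iR\phi(v)}\varphi(v)\,dv,\qquad R=|\Xi|/j^2,$$
where $\nabla\phi$ is uniformly analytic and $|\nabla\phi|\ge c$. Integrating by parts $m$ times along $\nabla\phi/|\nabla\phi|^2$ gives the bound $C^{m+1}m!^2R^{-m}$. The best choice of $m$ gives $Ce^{-c\sqrt R}$. With $j=2+\lfloor|\Xi|^{1/4}\rfloor$ we obtain
$$\mathbb E|F(x,\Xi)|^2\le2^{2-j}+Ce^{-c|\Xi|^{1/2}/j}\le Ce^{-2c'|\Xi|^{1/4}}.$$
Consequently
$$A=\sum_p\iint|F|^2e^{c'|\Xi|^{1/4}}\,d\xi\,dx$$
satisfies $\mathbb EA\le C$.

The function $F$ is bounded by $1$ and uniformly Lipschitz in $(x,\xi)$. If $|F|=a$ at some point, then $|F|\ge a/2$ on a set of area $ca^2$ within distance one of that point. Hence $|F|^4\le CAe^{-c'|\xi|^{1/4}}$, and (I) holds with $M=CA^{1/4}$. ∎

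**Proposition 3.2.** *Almost every $y_0\in\mathcal U$ is irregular. Likewise $(\varepsilon_0,0)$ is irregular for almost every piecewise continuous $\varepsilon_0$ with $(\varepsilon_0,0)\in\mathcal U$.*

*Proof.* For fixed $M$, condition (I) defines a relatively closed subset of $\mathcal U$. So the exceptional set is Borel. By separability it suffices to show that its intersection with a small ball around any $y^\circ\in\mathcal U$ is shy.

Let $\alpha$ be the radius of the ball, and use the law of $\alpha Z$. If $\|w-y^\circ\|_\infty>2\alpha$, then $w+\alpha Z$ misses the ball. Otherwise Lemma 3.1 applies to $\Gamma(x,v)=Y^{-1}(w(x)+\alpha v)$, and $w+\alpha Z$ is almost surely irregular.

If $\eta_0=0$, then $\theta_0$ is piecewise constant, so only $p=0$ matters. The frequency of the orbit through $(\varepsilon,0)$ has the nonzero derivative $\sigma(\varepsilon)\,d\omega/dH$. The same two proofs therefore apply with scalar $V_{ji}$. ∎

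### 3.2 Oscillatory integrals along the solution

Let $y_0$ satisfy (I), let $\omega_0$ take values in a compact interval $J_0\subset J$, and let $0\le\rho\le\bar\rho$. In this section $C,c>0$ depend only on $\sigma$, the partition, the annuli, $J_0$, $M$ and $\bar\rho$.

Put $S=\sigma\circ Y_1$ and $(a,b)=(\partial_\eta Y^{-1})\circ Y$. Since $S=-\omega\partial_\theta Y_2$, the mean of $S$ over $\theta$ vanishes. Define
$$D_h=\{(\theta,\omega):|\operatorname{Im}\theta|<h,\ \operatorname{dist}(\omega,J_0)<h\}.$$
Choose $r\in(0,1)$ such that $Y,S,a,b$ are holomorphic and bounded on $D_{3r}$, and $\operatorname{Re}\omega\ge r$ there.

In the variables $\zeta=(\vartheta,\omega)=(\theta-t\omega,\omega)$, system (2.1) reads
$$\dot\zeta=k\,U_t(\zeta),\qquad k=\rho\mathcal B\,S_t(\zeta), \tag{3.1}$$
where
$$S_t(\zeta)=S(\vartheta+t\omega,\omega),\qquad U_t(\zeta)=(a-tb,\ b)(\vartheta+t\omega,\omega).$$
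We shall work under the bootstrap assumption
$$\int_0^\tau(1+t)^8\|k(t)\|\,dt\le\delta_0. \tag{B}$$
For small $\delta_0$ it keeps $\omega(t,x)$ within $r/4$ of $J_0$ up to time $\tau$. The next lemma shows that irregularity persists for $|\xi|$ somewhat larger than $\tau$.

**Lemma 3.3.** *Let (B) hold with $\delta_0$ sufficiently small. Let $A$ be holomorphic on the $r$-neighborhood of $J_0$, with $|A|\le1$. Then for $p\in\mathbb Z$ and $|\xi|\ge\tau^{1.02}$,*
$$\big|A(\omega(\tau))\,e^{i(p\vartheta(\tau)+\xi\omega(\tau))}\big|_*\le Ce^{r|p|}\exp(-c|\xi|^{1/100}).$$

*Proof.* We first consider a function $g(x,z)$ which is holomorphic in $z\in D_h$, $h\le1$, and whose $C^1$ norm in $x$ is at most $1$. We claim that
$$\big|g(\cdot,z_0)e^{i\xi\omega_0}\big|_*\le Ch^{-1}\big(e^{-h|\xi|/60}+e^{-|\xi|^{1/5}/2}\big). \tag{3.2}$$

Let $m=\lfloor h|\xi|/60\rfloor$. We use an Ehrenpreis cutoff $\chi(\omega)$. It equals $1$ on $J_0$, is supported within $h/2$ of $J_0$, and satisfies $|\chi^{(j)}|\le(8m/h)^j$ for $j\le m$. To construct it, convolve the indicator of the $h/4$-neighborhood of $J_0$ with $m$ centered uniform densities of width $h/(4m)$, and mollify.

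Cauchy's estimates give $\|\partial_\omega^m(\chi g)\|\le(10m/h)^m$. The Fourier coefficients of $\chi g$ therefore satisfy
$$\|\widehat{\chi g}(p',\xi')\|\le Ce^{-h|p'|},$$
with an additional factor $3^{-m}$ if $|\xi'|\ge|\xi|/2$. By Fourier inversion, (2.2) and (I), the left side of (3.2) is at most
$$C\sum_{p'}\int\|\widehat{\chi g}(p',\xi')\|\,e^{-|\xi+\xi'|^{1/5}}d\xi'.$$
Splitting the integral at $|\xi'|=|\xi|/2$ proves (3.2).

For the lemma we may assume that $|\xi|$ is large. Put $h=|\xi|^{-0.99}$; then $h(1+\tau)$ is small. Let $\Phi_t(x,z)$ be the flow of $\dot\zeta=k(t,x)U_t(\zeta)$, with $k$ regarded as given. For $z\in D_h$ choose $z'\in\mathbb T\times J_0$ with $|z-z'|<h$ in the maximum norm. Within distance $2h$ of the real trajectory $\Phi_t(x,z')$, $t\le\tau$, we have
$$|U_t|\le C(1+t),\qquad |DU_t|\le C(1+t)^2.$$
By (B) and Gronwall's inequality, $\Phi_\tau=(\vartheta^\tau,\omega^\tau)$ is holomorphic on $D_h$ and
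$$|\operatorname{Im}(\Phi_\tau(x,z)-z)|\le C\delta_0h\le h/120,\qquad|\partial_x\Phi_\tau|\le C.$$
Hence $g=A(\omega^\tau)\exp\big(ip\vartheta^\tau+i\xi(\omega^\tau-\omega)\big)$ satisfies
$$\|g\|\le C(1+|p|+|\xi|)\,e^{2h|p|+h|\xi|/120}\quad\text{on }D_h.$$
Now apply (3.2), using $\zeta(\tau,x)=\Phi_\tau(x,z_0(x))$ and $h|\xi|=|\xi|^{1/100}$. ∎

The response of the elastic stress at time $t$ to a force at time $s$ is
$$\nabla S_t\cdot U_s=\sum_{\ell\ne0}\sum_{j\in\mathbb Z}\big(A_{\ell j}(\omega)+(t-s)B_{\ell j}(\omega)\big)e^{i(\ell-j)\vartheta+i(\ell t-js)\omega}. \tag{3.3}$$
In terms of Fourier coefficients in $\theta$,
$$A_{\ell j}=i\ell\hat S_\ell\hat a_{-j}+\hat S_\ell'\hat b_{-j},\qquad B_{\ell j}=i\ell\hat S_\ell\hat b_{-j}.$$
Both are bounded by $Ce^{-2r(|\ell|+|j|)}$ on the $r$-neighborhood of $J_0$. The terms with $j=\ell$ add up to $\kappa(t-s,\omega)$, where
$$\kappa(t,\omega)=\sum_{\ell\ne0}(A_{\ell\ell}+tB_{\ell\ell})e^{i\ell\omega t}.$$
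This is the mean of $\partial\sigma(\varepsilon(t))/\partial\eta(0)$ over the free orbit of frequency $\omega$. We define operators on $X$, and the stress produced by the free motion, by
$$K_\tau(t)f=\rho\mathcal B\big[\kappa(t,\omega(\tau,\cdot))f\big],\qquad k_{\rm free}(t)=\rho\mathcal BS_t(z_0).$$

**Lemma 3.4.** *We have $\|k_{\rm free}(t)\|+\|K_0(t)\|\le C\rho(1+t)^{-2}$. Under (B), moreover,*
$$\|K_\tau(t)\|\le C\rho(1+t)^{-2},\qquad\|K_\tau-K_0\|_{L^1(0,\infty)}\le C\delta_0^{1/4}.$$

*Proof.* The pointwise bounds are clear for $t\le1$. For $t\ge1$ put $\tau'=\min(\tau,\sqrt t)$. Lemma 3.3 with $\xi=\ell t$, together with (2.2), bounds $K_{\tau'}(t)$ and $k_{\rm free}(t)$ by $C\rho\,t\exp(-ct^{1/100})$. Furthermore $|\partial_\omega\kappa|\le C(1+t)^2$, and (B) gives $\|\omega(\tau)-\omega(\tau')\|_\infty\le Ct^{-4}$. This proves the pointwise bounds.

Since $\|\omega(\tau)-\omega_0\|_\infty\le C\delta_0$, we also have
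$$\|K_\tau(t)-K_0(t)\|\le C\min\big(\delta_0(1+t)^2,\ (1+t)^{-2}\big).$$
Integration gives the last assertion. ∎

## 4. Long-time behavior

### 4.1 Thermalization

Given a piecewise continuous profile $\omega_\infty$ with values in $J$, define
$$\langle\Psi^*(x),g\rangle=\frac1{2\pi}\int_{\mathbb T}g\big(Y(\theta,\omega_\infty(x))\big)\,d\theta,\qquad u^*(x)=\int_0^x\langle\Psi^*(x'),y_1\rangle\,dx'.$$
Each $\Psi^*(x)$ is invariant under the free flow and has zero mean stress. Thus $\Psi^*$ is a nontrivial stationary solution of the Young-measure system of [1].

We say that $y_0\in\mathcal U$ *thermalizes* if the solution exists for all $t\ge0$ and, for some $\omega_\infty$, the following two statements hold.

1. $g(y(t))\rightharpoonup\langle\Psi^*,g\rangle$ weakly-$*$ in $L^\infty(\Omega)$ as $t\to\infty$, for every $g\in C(\mathbb R^2)$.
2. $\|u(t)-u^*\|_\infty+\|\dot u(t)\|_\infty\le C\exp(-\frac12\log^4t)$ for $t\ge1$.

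Write $(K*f)(t)=\int_0^tK(t-s)f(s)\,ds$. A kernel $K$ is *stable with constant $P$* if
$$\max_{[0,T]}\|f\|\le P\max_{[0,T]}\|f-K*f\|\qquad\text{for all }T>0,\ f\in C([0,T],X). \tag{S}$$
Every kernel within $L^1$ distance $1/(2P)$ of such a kernel is stable with constant $2P$. The following criterion involves only the free motion.

**Theorem 4.1.** *For given $J_0,M,\bar\rho,P$ there is $\delta_1>0$ with the following property. Suppose that $0\le\rho\le\bar\rho$, that $y_0$ satisfies (I) with frequencies in $J_0$, that $K_0$ is stable with constant $P$, and that $\sup_t\|k_{\rm free}(t)\|\le\delta_1$. Then $y_0$ thermalizes, with a uniform constant $C$, and*
$$\|k(t)\|\le e^{-\log^4t}\qquad(t\ge1).$$

The proof is given in the Appendix. Our first main result follows.

**Theorem 4.2.** *For almost every $y_0\in\mathcal U$ there are $\rho_0,C>0$ such that $y_0$ thermalizes for every $\rho\in[0,\rho_0]$, and*
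$$\|\omega_\infty-\omega_0\|_\infty\le C\sqrt\rho.$$
*The same holds for almost every admissible initial strain if the rod is released from rest.*

*Proof.* By Proposition 3.2 we may assume (I). Take $\bar\rho=1$ and $P=2$. By Lemma 3.4, for small $\rho$ we have $\|K_0\|_{L^1}\le\frac12$ and $\|k_{\rm free}\|\le\delta_1$. Hence Theorem 4.1 applies.

Finally, $|\dot\omega|\le C\|k\|$, and $\|k\|\le C\rho$ by (2.2). For $t\ge1$ the two bounds on $k$ give $\|k(t)\|\le C\sqrt\rho\,e^{-\frac12\log^4t}$. Integration proves the estimate for $\omega_\infty$. ∎

### 4.2 Stable stationary states at arbitrary density

For large $\rho$ condition (S) is no longer automatic. We first construct a stationary Young measure which satisfies it, and then approximate this measure by irregular functions. The construction uses the slow orbits near the separatrix, and hence the nonconvexity of $W$. Orbits near the separatrix of the pendulum are used for a similar purpose in [11].

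In this section $\sigma(\varepsilon)=\varepsilon^3-\varepsilon$, and each $\mathcal A_i$ is one of the wells $\mathcal A^\pm$. By symmetry, $\kappa$ is the same in both wells.

**Lemma 4.3.** *For every $\rho>0$ there is a probability measure $\nu$ with a smooth density, whose support is a compact interval in $(0,\sqrt2)$, such that the kernel*
$$K_\circ=\kappa_\circ\,\rho\mathcal B,\qquad\kappa_\circ(t)=\int\kappa(t,\omega)\,d\nu(\omega),$$
*is stable.*

*Proof. The response function.* The free orbits are
$$\varepsilon(t)=\pm\sqrt{\tfrac2{2-m}}\ \operatorname{dn}\Big(\tfrac t{\sqrt{2-m}}\,\Big|\,m\Big),\qquad 2\sqrt H=\frac m{2-m}.$$
Let $q=q(\omega)\in(0,1)$ be the elliptic nome. By the Fourier series of $\operatorname{dn}$ [14, (22.11.3)], the coefficients of $Y_1$ are $Q_j=\pm\sqrt2\,\omega q^{|j|}/(1+q^{2|j|})$. For $j\ge1$ the functions $c_j=2Q_j^2$ therefore satisfy
$$\omega^2q^{2j}\le c_j\le8q^{2j}. \tag{4.1}$$
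Since $q\sim m/16$ as $m\to0$, formula (2.3) gives $q^2\le C(\sqrt2-\omega)$ near $\sqrt2$.

Take $0\le\psi\in C_c^\infty(0,\sqrt2)$ and define $\nu$ by $\psi(\omega)\,dy=d\theta\,d\nu$, where $dy=d\theta\,dH/\omega$. Put
$$\Sigma(\mu)=\sum_{j\ge1}(\psi'c_j)(\mu/j).$$
This function is smooth, vanishes near $0$, and decays exponentially together with its derivatives. Let $\varepsilon_t(y)$ be the free strain at time $t$ starting from $y$. The orbit mean of $\eta\,\sigma(\varepsilon_t)=-\eta\,\ddot\varepsilon_t$ is $\sum_{j\ge1}(j\omega)^3c_j\sin j\omega t$. Integrating by parts in $\eta$, and recalling that $\omega$ decreases with $H$, we find
$$\kappa_\circ(t)=-\frac1{2\pi}\int\frac{d\psi}{dH}\,\eta\,\sigma(\varepsilon_t)\,dy=\int_0^\infty\mu^2\Sigma(\mu)\sin\mu t\,d\mu. \tag{4.2}$$
In the same way, the mass of $\nu$ equals $-\frac1{2\pi}\int\frac{d\psi}{dH}\eta^2dy=\int\mu\Sigma\,d\mu$.

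*Choice of $\psi$.* Let $0<\omega_1\le\frac14$, $\epsilon>0$ and $0<d<\frac14$. Take $\psi'=g_0+\epsilon g_1-g_2$, with smooth nonnegative functions chosen as follows.

* $g_0$ is fixed, supported in $[\frac13,\frac{11}{10}]$, and at least $1$ on $[\frac12,1]$.
* $g_1$ is supported in $[\omega_1,1]$ and positive on $(\omega_1,\frac12]$.
* $g_2$ has compact support in $(\sqrt2-d,\sqrt2)$, satisfies $g_2\le d/(\sqrt2-\omega)$, and makes $\int\psi'=0$.

The last choice is possible because $1/(\sqrt2-\omega)$ is not integrable. The support of $\psi$ is then an interval. Write correspondingly $\Sigma=\Sigma_0+\epsilon\Sigma_1-\Sigma_2$.

By (4.1), the term $j=\lceil\mu\rceil$ gives $\Sigma_0(\mu)\ge e^{-C\mu}$ for $\mu\ge\frac12$. On the other hand, $\Sigma_2=0$ for $\mu\le1$, and for $\mu\ge1$
$$\Sigma_2(\mu)\le8\sum_{j\ge\mu/\sqrt2}(Cd)^j.$$
Fix $d$ so small that $\Sigma_2\le\frac12\Sigma_0$. This choice does not depend on $\omega_1$ or $\epsilon$. Then $\Sigma=0$ on $[0,\omega_1]$ and $\Sigma>0$ on $(\omega_1,\infty)$. Moreover
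$$\frac{\omega_1^2}{\int\mu\Sigma\,d\mu}\int\frac{\mu\Sigma(\mu)}{\mu^2-\omega_1^2}\,d\mu\le\omega_1^2\big(C+C(\omega_1)\epsilon\big)<\frac{\gamma_0}\rho \tag{4.3}$$
if we first take $\omega_1$ small and then $\epsilon$ small. Now normalize $\psi$ so that $\nu$ has mass one.

*Stability.* By (4.2), for $\operatorname{Im}\lambda>0$,
$$\hat\kappa_\circ(\lambda):=\int_0^\infty e^{i\lambda t}\kappa_\circ\,dt=\int\frac{\mu^3\Sigma}{\mu^2-\lambda^2}\,d\mu=1+\lambda^2\int\frac{\mu\Sigma}{\mu^2-\lambda^2}\,d\mu.$$
This number is nonreal if $\lambda^2\notin\mathbb R$, and it is at most $1$ if $\lambda^2\le0$. For real $|\lambda|>\omega_1$ its imaginary part is $\pm\frac\pi2\lambda^2\Sigma(|\lambda|)\ne0$. For real $|\lambda|\le\omega_1$ it is less than $1+\gamma_0/\rho$, by (4.3). Hence
$$\frac\rho{\rho+\gamma_j}\,\hat\kappa_\circ(\lambda)\ne1\qquad(j\ge0,\ \operatorname{Im}\lambda\ge0).$$

The Paley–Wiener theorem [15, Chapter 2, Theorem 4.1] states that a scalar kernel in $L^1(0,\infty)$ whose transform omits the value $1$ on this closed half-plane has an integrable resolvent kernel. Thus (S) holds on each eigenline of $\mathcal B$.

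Since $\mathcal B$ is compact on $X$, we can split off finitely many eigenlines so that $\rho\mathcal B$ has spectral radius less than $1/\|\kappa_\circ\|_{L^1}$ on the invariant complement. There (S) follows from the Neumann series. ∎

**Theorem 4.4.** *Let $\sigma(\varepsilon)=\varepsilon^3-\varepsilon$, and assign one of the two wells to each interval $\Omega_i$. For every $\rho>0$, the set of thermalizing data in $\mathcal U$ is not shy. In particular it is nonempty.*

*Proof.* Let $P$ be the stability constant of $K_\circ$. Choose $J_0$ with $\operatorname{supp}\nu$ in its interior. Since $\operatorname{supp}\nu$ is an interval, there is a continuous $1$-periodic function $\varpi$ with distribution $\nu$. The functions $z_N(x)=(N^2x,\varpi(Nx))$ generate the homogeneous Young measure $\frac{d\theta}{2\pi}\otimes\nu$. For small $\alpha,\delta>0$ consider the random data
$$y_0=Y(z_N+\alpha Z)+w,\qquad w\in\mathcal C,\quad\|w\|_\infty\le\delta.$$
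We choose $\alpha$, $M$, $T_1$, $N$ and $\delta$ in this order.

Put $\kappa^Z(t,x)=\int\kappa(t,\omega+\alpha Z_2(x))\,d\nu(\omega)$ and $K^Z(t)f=\rho\mathcal B[\kappa^Z(t)f]$. Integration by parts in $\omega$ gives $|\kappa^Z|+|\kappa_\circ|\le C(1+t)^{-2}$, uniformly in $\alpha$. Also $|\kappa^Z-\kappa_\circ|\le C\alpha(1+t)^2$. We can therefore fix $\alpha$ such that, for every realization of $Z$,
$$\|K^Z-K_\circ\|_{L^1}\le\frac1{4P}.$$

Apply Lemma 3.1 to $\Gamma(x,v)=Y^{-1}\big(Y(z_N(x)+\alpha v)+w(x)\big)$. It provides a number $M$, independent of $N$ and of small $w$, such that (I) holds with probability at least $\frac12$. Let $\delta_1$ be given by Theorem 4.1 for this $M$ and the constant $2P$. By Lemma 3.4 there is $T_1$ such that, whenever (I) holds,
$$\sup_{t\ge T_1}\|k_{\rm free}\|\le\delta_1,\qquad\int_{T_1}^\infty\|K_0-K^Z\|\,dt\le\frac1{8P}. \tag{4.4}$$

For $w=0$ and every realization of $Z$ we have $S_t(z_0)\rightharpoonup0$ and $\kappa(t,\omega_0)\rightharpoonup\kappa^Z(t)$ as $N\to\infty$. By the Arzelà–Ascoli theorem the convergence holds in $|\cdot|_*$, uniformly for $t\le T_1$. The shift $w$ changes these functions by at most $C(T_1)\delta$. Hence we can choose $N$ and $\delta$ such that, for each $w$, the two bounds (4.4) also hold on $[0,T_1]$ with probability at least $\frac34$.

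When both events occur, $\|K_0-K_\circ\|_{L^1}\le1/(2P)$ and Theorem 4.1 applies. So for every $\|w\|_\infty\le\delta$, the datum $y_0$ thermalizes with probability at least $\frac14$.

Suppose now that a Borel set $\mathcal S$ contains all thermalizing data, and that a probability measure $\mathfrak m$ vanishes on all translates of $\mathcal S$. After translating, restricting and normalizing, we may assume that $\mathfrak m$ is concentrated on the $\delta$-ball. Fubini's theorem gives
$$\tfrac14\le\int\mathbb P(y_0\in\mathcal S)\,d\mathfrak m(w)=\mathbb E\,\mathfrak m\big(\mathcal S-Y(z_N+\alpha Z)\big)=0,$$
a contradiction. ∎

## 5. Concluding remarks

Theil and Levitas ask for a bound on the macroscopic kinetic energy as $t\to\infty$. For the solutions in Theorems 4.2 and 4.4 this energy tends to zero faster than any power of $1/t$. They also suggest that the dynamics may select a most probable Young measure, in the sense of Gibbs. This does not happen in the regime of Theorem 4.2. The limit is concentrated on a single orbit at each material point, and it retains the initial frequency profile up to $O(\sqrt\rho)$.

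Our data are rough. If $\omega_0$ were Hölder continuous with exponent $\alpha$ on some interval, then $|e^{i\xi\omega_0}|_*\ge c|\xi|^{-1/\alpha}$ for large $|\xi|$, which contradicts (I). Smooth data therefore belong to the shy set which our method does not reach. There is no conflict with the simulations in [1], which start from a smooth datum.

Three questions remain open. Does any smooth nonstationary datum thermalize for $\rho>0$? What happens to data which meet the separatrix or the minima of $W$? How does a typical datum behave above its threshold $\rho_0$?

## 6. Appendix

*Proof of Theorem 4.1.* Constants may now also depend on $P$. Fix $\delta_0$ so small that Lemmas 3.3 and 3.4 apply and $\|K_\tau-K_0\|_{L^1}\le1/(4P)$. The main step is the following.

**Claim.** *There is $T_0$ with the following property. Suppose that $T\ge T_0$, that (B) holds on $[0,T]$, and that $\|k(t)\|\le e^{-\log^4t}$ on $[1,T]$. Then $\|k(T)\|\le e^{-1.2\log^4T}$.*

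Put
$$L=\log T,\quad\tau=T^{0.9},\quad\Delta=T^{0.92},\quad\tau_1=T^{0.95},\quad n=\lceil60L^3\rceil,\quad(\Theta,\Lambda)=\zeta(\tau).$$
All asymptotic statements refer to $T\to\infty$ and are uniform in the solution. We call a term *negligible* if its norm is at most $e^{-T^c}$ for a fixed $c>0$. This property survives multiplication by $e^{O(L^4)}$. Since $\Delta\ge\tau^{1.02}$, Lemma 3.3 applies at time $\tau$ whenever $|\xi|\ge\Delta$.

### Linearization

On $[\tau,T]$ we have $\|k\|\le\delta:=e^{-0.6561L^4}$. By (3.1), $|\zeta(t)-\zeta(\tau)|\le CT^2\delta$ and
$$\zeta(t)-\zeta(\tau)=\int_\tau^tk(s)U_s(\Theta,\Lambda)\,ds+O(T^5\delta^2).$$
Expanding $S_t$ and using (3.3), we obtain in $X$
$$k(t)=\rho\mathcal BS_t(\Theta,\Lambda)+\sum_{\ell\ne0}\sum_jE_{\ell j}(t)+O(T^6\delta^2),$$
where
$$E_{\ell j}(t)=\rho\mathcal B\int_\tau^t\big(A_{\ell j}+(t-s)B_{\ell j}\big)(\Lambda)\,e_{\ell j}(t,s)\,k(s)\,ds,\qquad e_{\ell j}=e^{i(\ell-j)\Theta+i(\ell t-js)\Lambda}.$$

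Let $t\in[\tau_1,T]$. By Lemma 3.3, the term $\rho\mathcal BS_t(\Theta,\Lambda)$ is negligible, and so is the sum of the terms with $j=0$. The terms with $j=\ell$ add up to $\int_0^{t-\tau}K_\tau(s)k(t-s)\,ds$, and the part $s>\Delta$ of this integral is negligible. The remaining terms with $\max(|\ell|,|j|)>L^5$ contribute at most $CT^2e^{-rL^5}$.

Let $E$ be the sum of the *echo terms* $E_{\ell j}$ with $0<|\ell|,|j|\le L^5$ and $j\ne\ell$. We have shown that on $[\tau_1,T]$
$$k(t)=\int_0^\Delta K_\tau(s)k(t-s)\,ds+E(t)+R(t),\qquad\|R(t)\|\le e^{-1.31L^4}. \tag{6.1}$$

### Time derivatives of the remainder

The values of the solution stay in a fixed compact set. The vector field of (2.1) is holomorphic and bounded on a uniform complex $L^\infty$-neighborhood of the trajectory. Hence $k$ extends to a bounded holomorphic $X$-valued function on the $r_1$-neighborhood of $[0,T]$, for a fixed $r_1>0$. We may assume $r_1\sup\Lambda\le r$. In particular,
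$$\|k^{(q)}\|\le C^{q+1}q!\le e^{o(L^4)}\qquad(q\le2n). \tag{6.2}$$

Formula (6.1) then extends $R$ holomorphically to the $r_1$-neighborhood of $[\tau_1,T]$, with the bound $CT^2$. Let $\Pi$ be the Taylor polynomial of $R$ at a point $t\in[\tau_1,T]$, of degree $D=\lceil2L^4\rceil$. Take an interval $I\subset[\tau_1,T]$ of length $r_1/3$ which contains $t$. On $I$,
$$\|\Pi\|\le e^{-1.31L^4}+CT^23^{-D}.$$
Markov's polynomial inequality gives
$$\|R^{(n)}(t)\|=\|\Pi^{(n)}(t)\|\le(2D^2/|I|)^n\max_I\|\Pi\|.$$
Since $n\log D=o(L^4)$, we conclude that
$$\|R^{(m)}\|\le e^{-1.3L^4}\quad\text{on }[\tau_1,T],\qquad m\in\{0,n\}. \tag{6.3}$$

### Echoes

Define
$$w(t)=(t/T)^{n/2},\qquad N_m=\max_{[\tau,T]}w\,\|k^{(m)}\|.$$
We estimate both $E$ and $E^{(n)}$ in terms of $N_n$. Fix an echo term, drop the indices on $A$, $B$ and $e$, and put
$$F_q(t,s)=(ij\Lambda)^{-q}\Big(A+\big(t-s-\tfrac q{ij\Lambda}\big)B\Big)e(t,s).$$
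Then $-\partial_sF_q=F_{q-1}$. We integrate by parts $n$ times in $s$ and then differentiate $m\in\{0,n\}$ times in $t$. Up to boundary terms,
$$E_{\ell j}^{(m)}(t)=\rho\mathcal B\int_\tau^t\frac{(i\ell\Lambda)^m}{(ij\Lambda)^n}\Big(A+\big(t-s-\tfrac n{ij\Lambda}+\tfrac m{i\ell\Lambda}\big)B\Big)e(t,s)\,k^{(n)}(s)\,ds. \tag{6.4}$$

There are at most $C^n$ boundary terms. Each has the form $\rho\mathcal B[\tilde A(\Lambda)e(t,s)k^{(q)}(s)]$, with $s\in\{\tau,t\}$ and $q\le2n$. The amplitude $\tilde A$ is holomorphic on the $r$-neighborhood of $J_0$ and bounded by $T(CL^5)^{3n}=e^{o(L^4)}$. At both endpoints $|\ell t-js|\ge t/2\ge\Delta$, because $j\ne\ell$ and $L^5\tau\le\tau_1/2$. By Lemma 3.3, (2.2) and (6.2), the boundary terms are negligible. For the same reason, the part of (6.4) with $|\ell t-js|\ge\Delta$ is negligible.

The remaining range, $s\in[\tau,t]$ with $|\ell t-js|<\Delta$, is empty unless $0<\ell/j<1$. On this range $s\ge(\ell/j)\,t\,(1-\Delta/\tau_1)$. Since $n\Delta/\tau_1\to0$, it follows that
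$$w(t)\le2(j/\ell)^{n/2}w(s).$$
We estimate this part of (6.4) by absolute values.

For $m=n$ the powers of $\Lambda$ cancel, and we gain the factor $(\ell/j)^{n/2}\le e^{-n/(2|j|)}$. Up to negligible terms, on $[\tau_1,T]$,
$$w\|E^{(n)}\|\le CT^2\sum_{\ell,j\neq0}e^{-2r(|\ell|+|j|)-n/(2|j|)}N_n\le CT^2e^{-\sqrt{2rn}}N_n=o(1)\,N_n. \tag{6.5}$$
Here we used $r|j|+n/(2|j|)\ge\sqrt{2rn}$ and $\sqrt n\ge L^{3/2}$.

For $m=0$ we use $|j|^{-n}(j/\ell)^{n/2}\le1$ and $\Lambda\ge r$. Again up to negligible terms,
$$w\|E\|\le CT^2r^{-n}N_n. \tag{6.6}$$

### Inversion of the convolution

Let $f=wk^{(m)}$ on $[\tau,T]$, with $m\in\{0,n\}$, and put
$$\tilde f(t)=f(t)-\int_\tau^tK_0(t-s)f(s)\,ds.$$
Condition (S), translated in time, gives $N_m\le P\max\|\tilde f\|$.

On $[\tau,\tau_1]$ we have $w\le e^{-1.5L^4}$. By (6.2), $\|\tilde f\|\le e^{-1.3L^4}$ there.

On $[\tau_1,T]$ we differentiate (6.1) $m$ times and multiply by $w$. Uniformly for $0\le s\le\Delta$ we have $w(t)/w(t-s)=1+o(1)$. Lemma 3.4 and (6.3) therefore yield
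$$\|\tilde f\|\le\Big(\frac1{4P}+o(1)\Big)N_m+w\|E^{(m)}\|+e^{-1.3L^4}.$$
Consequently
$$N_m\le2P\Big(\max_{[\tau_1,T]}w\|E^{(m)}\|+e^{-1.3L^4}\Big).$$
For $m=n$, estimate (6.5) gives $N_n\le Ce^{-1.3L^4}$. For $m=0$, estimate (6.6) then gives
$$\|k(T)\|\le N_0\le CT^2r^{-n}e^{-1.3L^4}\le e^{-1.2L^4}.$$
This proves the Claim.

### Continuation and convergence

Increase $T_0$ so that $\int_{T_0}^\infty(1+t)^8e^{-\log^4t}dt\le\delta_0/4$. As long as (B) holds, (3.1) implies
$$\|k(t)-k_{\rm free}(t)\|\le C(1+t)^2\int_0^t\|k(s)\|\,ds.$$
By Gronwall's inequality and continuity, $\|k\|\le C(T_0)\delta_1$ on $[0,T_0]$ if $\delta_1$ is small. We choose $\delta_1$ such that
$$\int_0^{T_0}(1+t)^8\|k\|\,dt\le\delta_0/4,\qquad\max_{[0,T_0]}\|k\|<e^{-\log^4T_0}.$$
As long as $\|k(t)\|\le e^{-\log^4t}$, condition (B) remains true and the solution stays bounded. By the Claim, there is no first time $T>T_0$ at which equality holds. Hence the solution is global and $k$ satisfies the asserted bound.

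By (3.1), $\omega(t)$ converges uniformly to a piecewise continuous limit $\omega_\infty$. Let $g$ be a polynomial and write $g\circ Y=\sum_\ell g_\ell(\omega)e^{i\ell\theta}$. For large $t$ put $\tau=t^{0.9}$. Then, uniformly in $x$,
$$g(y(t))=g_0(\omega_\infty)+\sum_{\ell\ne0}g_\ell(\omega(\tau))\,e^{i\ell(\vartheta(\tau)+t\omega(\tau))}+O\big(t^3e^{-\log^4\tau}\big).$$
Applying Lemma 3.3 to the sum, we obtain
$$\big|g(y(t))-\langle\Psi^*,g\rangle\big|_*\le C_g\,e^{-\frac12\log^4t}.$$
The choices $g=y_1$ and $g=y_2$ give the estimates for $u-u^*$ and $\dot u$. For bounded families, convergence in $|\cdot|_*$ implies weak-$*$ convergence. Since $y(t)$ is uniformly bounded, the Weierstrass theorem extends this convergence to all continuous $g$. ∎
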